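# Wigner Functional of a Self-Interacting Field through the Rollover Transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the initial value problem for the weakly coupled $\Phi^4$ quantum field on the infinite line after a sudden quench to negative mass squared. The quantum theory has no ultraviolet or volume cutoff, and the initial temperature is arbitrary. We prove that the Wigner functional is reproduced by an ensemble of solutions of the nonlinear classical equation, with an error of order $\lambda^{1/5-\delta}$ for every $\delta>0$. This holds through the Ehrenfest time, and afterwards for longer than light needs to cross a domain. At the saturation of the instability we obtain the joint distribution of the field and its momentum in closed form. It is non-Gaussian and is concentrated on the separatrix of the double well.

## I. Introduction

A scalar field whose mass squared suddenly turns negative is the simplest model of symmetry breaking far from equilibrium. Long waves grow exponentially from quantum and thermal fluctuations until the self-interaction stops them. The linear stage is well understood [1,2]. Mrówczyński and Müller [1] derived the equation of motion of the Wigner functional, which is the Liouville equation with a correction of order $\hbar^2$. They solved it for this "rollover" without self-interaction and left the evolution beyond the Gaussian approximation for future work.

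The nonlinear stage has since been studied in the Hartree approximation [3] and by simulating classical fields with random initial data [4]. In the latter approach a linear quantum stage is often matched to a nonlinear classical one [5]. The method, known as the classical-statistical or truncated Wigner approximation, is justified by large occupation numbers or by formal expansions in $\hbar$ [6]. These arguments give no error bound. Saturation occurs only at the Ehrenfest time, when the instability has amplified the initial quantum fluctuations to macroscopic size.

Rigorous classical limits of self-interacting fields go back to Hepp and Donald [7,8]. The strongest result known to us is that of Ammari, Malartre and Zerzeri [9]. They expand the state of the spatially cutoff $P(\Phi)_2$ model to all orders around one classical trajectory, on fixed time intervals, and they note that the expansion is relevant below the Ehrenfest time. Malartre's recent Egorov theorem [10] concerns quadratic Hamiltonians. For the rollover the single trajectory is $\Phi=0$, so these results do not reach saturation. The spreading of a wave packet from an unstable point has been proved for finitely many degrees of freedom [11], but we know of no such result for an interacting quantum field.

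In this paper we control the continuum, infinite-volume theory through and beyond the Ehrenfest time. The main tool is a family of random trajectories that carry the Husimi distribution exactly. Husimi currents and their flow lines are known [12], and the theory of the continuity equation has been used in classical limits before [13]. What we add is a bound on the nonclassical force along these trajectories. It is uniform in time and only logarithmic in the ultraviolet cutoff.

We first define the model and reduce it to a finite system. We then rewrite the equation of motion, treat the linear stage, and state the error bound for the whole rollover (Theorem 1). Finally we find the field distribution at saturation (Theorem 2). The longer derivations are given in the Appendices.

## II. Wigner functional

For $t<0$ the field is free, has mass $m>0$, and is in equilibrium at inverse temperature $\beta\in(0,\infty]$. Its Wigner functional is Gaussian [1]. Under it $\Phi$ and $\Pi$ are independent, centered and stationary, with spectral densities

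$$
S_\Phi(p)=\frac{\coth(\beta E(p)/2)}{2E(p)},\qquad S_\Pi(p)=E^2(p)S_\Phi(p),\qquad E(p)=\sqrt{p^2+m^2}. \tag{2.1}
$$

At $t=0$ the mass squared jumps to $-\mu^2$ and the interaction $\lambda\Phi^4/4!$ is switched on. We put $\hbar=\mu=1$ and define

$$
\varepsilon^2=\lambda/6,\qquad \tau=\ln(1/\varepsilon).
$$

The effective Planck constant is $\varepsilon^2$ and the largest linear growth rate is one, so $\tau$ is the Ehrenfest time. For $t>0$,

$$
\hat H=\hat H_0+\int dx\,\Big(\frac{\varepsilon^2}{4}:\!\hat\Phi^4\!:-\frac{m^2+1}{2}:\!\hat\Phi^2\!:\Big), \tag{2.2}
$$

where $\hat H_0$ and the normal ordering refer to the mass $m$.

Equation (2.2) has its usual meaning [14]. If the integrand is multiplied by a smooth spatial cutoff, $\hat H$ is self-adjoint on Fock space. An observable localized in $[-R,R]$ evolves into one localized in $[-R-t,R+t]$, and the result does not depend on the cutoff provided the latter equals one around this interval. The state (2.1) is the vacuum displaced by a smooth Gaussian random field, so in any bounded region it is given by a density matrix. Local expectation values $\langle\cdot\rangle_t$ are thus defined with no cutoff.

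We write $\Phi(f)=\int dx\,\Phi(x)f(x)$ and study the Fourier transform of the Wigner functional,

$$
\mathcal W_t(f,g)=\big\langle \exp i\varepsilon\big(\hat\Phi(f)+\hat\Pi(g)\big)\big\rangle_t . \tag{2.3}
$$

The factor $\varepsilon$ puts the minima of the potential at $\varepsilon\Phi=\pm1$. Throughout, $f$ and $g$ are real, smooth and supported in $[-\tau,\tau]$, and $\varepsilon$ is sufficiently small. The constants $C$ and $c$ are positive and independent of $\varepsilon,t,f,g$.

It is convenient to pass to a finite system. Fix $0<\eta\le1/10$ and take a circle of length $L$ with a momentum cutoff $K$, where

$$
L=\varepsilon^{-\eta},\qquad K=\varepsilon^{-32}.
$$

Let $P_K$ project on $|p|\le K$, put $\hat\Phi_K=P_K\hat\Phi$, and define

$$
\hat H_K=\hat H_0+\int_0^L dx\,\mathcal V(\hat\Phi_K(x)),\qquad 
\mathcal V(z)=\frac{\varepsilon^2}{4}z^4-\frac{m^2+1+\varepsilon^2\nu}{2}z^2 . \tag{2.4}
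$$

The counterterm $\nu$ is given in Appendix B and satisfies $|\nu|\le C\tau$. Let $\mathcal W^K_t$ denote (2.3) for this system, started from the free equilibrium state on the circle. As shown in Appendices A and B,

$$
|\mathcal W_t(f,g)-\mathcal W^K_t(f,g)|\le C\varepsilon\qquad\text{for }0\le t\le2\tau . \tag{2.5}
$$

The modes above $K$ decouple and remain in equilibrium. We keep only the others, whose configurations form a finite-dimensional space $X$ of real trigonometric polynomials.

## III. Equation of motion

The quantum term in the equation of Ref. [1] contains three functional derivatives, and the Wigner functional need not be positive. We use instead the Husimi density $h_t(\Phi,\Pi)\ge0$ on $X\times X$, which is the Wigner function convolved with that of the vacuum of $\hat H_0$. Smoothing and the high modes each multiply (2.3) by a Gaussian factor close to one, so

$$
\Big|\mathcal W^K_t(f,g)-\int h_t\,e^{i\varepsilon(\Phi(f)+\Pi(g))}\Big|\le C\varepsilon\big(\|f\|_{L^2}+\|g\|_{H^1}\big). \tag{3.1}
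$$

Forces will be measured in the norm

$$
\|r\|_*=\frac1L\sum_p\frac{|\tilde r(p)|}{1+|p|},\qquad \tilde r(p)=\int_0^Ldx\,e^{-ipx}r(x).
$$

**Proposition.** *Suppose the initial state satisfies $\langle\hat H_K\rangle\le CL/\varepsilon^2$. On any finite time interval there is a random path $(\Phi(t),\Pi(t))$ whose law at each time is $h_t$, with $\Pi=\dot\Phi$, such that $U=\varepsilon\Phi$ obeys*

$$
\partial_t^2U-\partial_x^2U=U-U^3+r,\qquad \mathbb E\,\|r(t)\|_*\le C\varepsilon L\tau^{5/2} \tag{3.2}
$$

*for almost every $t$. The constant does not depend on the time interval.*

The proof is given in Appendix C. The state may be arbitrarily far from Gaussian. Our initial state meets the hypothesis, since its energy is at most $CL\tau$.

The force $r$ is not small compared with the initial fluctuations of $U$, which are of order $\varepsilon$. We therefore use (3.2) only after the instability has amplified them.

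## IV. Linear stage

Split $\hat H_K=\hat H_{\rm lin}+\varepsilon^2\hat V_4$ with $\hat V_4=\int dx\,(\hat\Phi_K^4/4-\nu\hat\Phi_K^2/2)$. Under $\hat H_{\rm lin}$ the state stays Gaussian, and its Wigner function follows the linear classical flow [1]:

$$
\tilde\Phi(p,t)=\cosh(\gamma t)\,\tilde\Phi(p,0)+\frac{\sinh(\gamma t)}{\gamma}\,\tilde\Pi(p,0),\qquad\gamma=\sqrt{1-p^2}. \tag{4.1}
$$

For $|p|\le1$ both coefficients are at most $e^t$. For $|p|\ge1$ they are bounded by $1$ and by $C(1+t)/E(p)$, respectively. Hence the variance of $\hat\Phi_K(x)$ is at most $C\tau^3e^{2t}$ for $t\le\tau$, and $\langle\hat V_4^2\rangle^{1/2}\le CL\tau^6e^{4t}$ in this Gaussian state. Duhamel's formula then bounds the trace distance between the true and the Gaussian density matrices:

$$
\|\hat\rho_t-\hat\rho_t^{\rm lin}\|_1\le2\varepsilon^2\int_0^tds\,\big({\rm Tr}\,\hat\rho^{\rm lin}_s\hat V_4^2\big)^{1/2}
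\le CL\tau^6\varepsilon^{2/5}\qquad\text{for }t\le t_1\equiv\tfrac25\tau . \tag{4.2}
$$

The time $t_1$ balances two errors. The error (4.2) is about $\varepsilon^2e^{4t_1}$. The force in (3.2), acting from $t_1$ to $\tau$, causes an error of about $\varepsilon e^{\tau-t_1}$. Both equal $\varepsilon^{2/5}$.

## V. Rollover with self-interaction

We now define the classical ensemble. Fix a smooth, even, compactly supported function $0\le\chi(p)\le1$ that equals one on the unstable band $|p|\le1$. Draw $(\Phi,\Pi)$ from (2.1) on the line, and solve

$$
\partial_t^2u-\partial_x^2u=u-u^3,\qquad (u,\partial_tu)\big|_{t=0}=\varepsilon\,\big(\chi(-i\partial_x)\Phi,\ \chi(-i\partial_x)\Pi\big). \tag{5.1}
$$

The data are smooth. Finite propagation speed and the local energy inequality give a unique global solution.

**Theorem 1.** *For every $\delta>0$ there is a constant $C$, depending only on $m,\beta,\chi,\delta$, such that for all sufficiently small $\varepsilon$ and all $0\le t\le\tau+\tau^{2/3}$,*

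$$
\Big|\mathcal W_t(f,g)-\mathbb E\exp i\big(u(t)(f)+\partial_tu(t)(g)\big)\Big|\le C\varepsilon^{2/5-\delta}\big(1+\|f\|_{L^2}+\|g\|_{H^2}\big). \tag{5.2}
$$

The proof is given in Appendices D and E.

The first term in (5.2) belongs to the renormalized quantum theory with no cutoff. The classical equation needs no counterterm, and the choice of $\chi$ affects the result only within the stated error.

We show next that saturation occurs at $t=\tau+O(\ln\tau)$, with domains of size $\sqrt\tau$. The theorem holds for a further time of order $\tau^{2/3}$, during which light crosses a diverging number of domains.

## VI. Field distribution at saturation

For overdamped fields, the approximation of the nonlinear stage by a local function of a Gaussian field goes back to Suzuki and to Kawasaki, Yalabik and Gunton [15]. Hairer, Lê and Rosati proved a result of this kind for the classical Allen–Cahn equation [16]. We apply the same idea to the Hamiltonian equation (5.1), and Theorem 1 carries the result over to the quantum field.

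Define

$$
F(a)=\frac{a}{1+a^2/8},\qquad t_*=\tau+\frac14\ln\tau-\frac12\ln\kappa,\qquad \kappa=\frac{(1+m^2)\coth(\beta m/2)}{16\sqrt\pi\,m}. \tag{6.1}
$$

The function $s\mapsto F(ae^s)$ is the solution of $\ddot u=u-u^3$ that behaves as $ae^s$ for $s\to-\infty$. Let $Z(y)$ be the centered stationary Gaussian field with covariance $e^{-y^2/4}$.

**Theorem 2.** *Fix real numbers $s,y_1,\dots,y_n$ and real, smooth, compactly supported functions $f_j,g_j$. Put $f(x)=\sum_jf_j(x-\sqrt\tau y_j)$ and $g(x)=\sum_jg_j(x-\sqrt\tau y_j)$. Then, with $a_j=e^sZ(y_j)$,*

$$
\lim_{\varepsilon\to0}\mathcal W_{t_*+s}(f,g)=\mathbb E\exp i\sum_j\Big(F(a_j)\int f_j+a_jF'(a_j)\int g_j\Big). \tag{6.2}
$$

The proof is given in Appendix F. The initial mass and temperature enter only through the shift of $t_*$. Three consequences follow.

First, $(aF')^2=F^2-F^4/2$. The limiting Wigner distribution of the local field and momentum is therefore concentrated on the separatrix of the double well.

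Second, take $g=0$ and $\int f_1=1$. By Lévy's continuity theorem, the law of the outcome $z$ of a measurement of $\varepsilon\hat\Phi(f_1)$ converges to that of $F(e^sZ(0))$. Inverting $F$ gives the density

$$
\varrho_s(z)=\sum_\pm\frac{|a_\pm|\,\exp\!\big(-s-\tfrac12a_\pm^2e^{-2s}\big)}{\sqrt{2\pi}\,|z|\sqrt{1-z^2/2}},\qquad a_\pm=\frac{4}{z}\Big(1\pm\sqrt{1-z^2/2}\Big), \tag{6.3}
$$

for $0<|z|<\sqrt2$, and zero for $|z|>\sqrt2$. The two terms describe regions that are still rolling outward and regions that have already turned back. A limit of Gaussian laws is Gaussian, whereas (6.3) has bounded support. Thus no Gaussian ansatz, including the Hartree approximation, gives the correct distribution at saturation, however weak the coupling.

Third, $F$ preserves signs. The correlation of the signs of two such field measurements, a distance $\sqrt\tau\,y$ apart, therefore tends to

$$
\frac2\pi\arcsin e^{-y^2/4}. \tag{6.4}
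$$

The domain size found for the free field in Ref. [1] thus survives the first nonlinear swing.

## VII. Summary and outlook

We have extended the solution of the rollover problem from the free field to the self-interacting field in the continuum and in infinite volume. The quantum term of the equation of motion was replaced by a small force along exact Husimi trajectories. This gave a power-law error bound for the classical ensemble beyond the Ehrenfest time, and an explicit non-Gaussian distribution at saturation.

The results concern one space dimension and a sudden quench from a free state. They control distributions of smeared fields; convergence of unbounded moments is not claimed. We do not claim that the exponents $2/5$ and $2/3$ are optimal. The corrections to (6.2) are controlled only by inverse powers of $\ln(1/\lambda)$, so (5.2) is the more accurate statement at a given coupling. Late-time coarsening and higher dimensions remain open.

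## Appendix A

Here we replace the line by the circle. Let $\omega$ and $\omega_L$ be the two free equilibrium states, and let $I=[-L/4,L/4]$.

The covariances on the circle are the periodizations of those on the line. The latter are smooth away from the origin and decay rapidly with all derivatives. For either $\Phi$ or $\Pi$, the difference $D(x)$ between the circle and line covariances is therefore smooth on $|x|\le3L/4$, with all derivatives $O(L^{-N})$ for every $N$.

Multiply $D$ by a smooth even cutoff that equals one on $|x|\le L/2$ and vanishes beyond $3L/4$. Split the Fourier transform of the product into its positive and negative parts. This gives $D=D_+-D_-$ on $|x|\le L/2$, where $D_\pm$ are the covariances of smooth stationary Gaussian fields. These fields and their derivatives have variances $O(L^{-N})$.

Cut these fields off smoothly outside $I$. Displace $\omega$ by the fields of type $+$, displace $\omega_L$ by those of type $-$, and average. The two resulting states have the same characteristic functional on $I$.

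A displacement is implemented by $e^{i\hat G}$ with $\hat G$ linear in the fields. It changes the expectation value of $\hat B$ by at most $2\|\hat B\|\langle\hat G^2\rangle^{1/2}$, and here $\mathbb E\langle\hat G^2\rangle=O(L^{-N})$. Choosing $N$ large we obtain

$$
|\omega(\hat B)-\omega_L(\hat B)|\le C\varepsilon \tag{A.1}
$$

for every finite linear combination $\hat B$ of Weyl operators localized in $I$ with $\|\hat B\|\le1$.

The vacuum normal-ordering constant on the circle exceeds that on the line by $\delta_L=O(L^{-N})$. Up to an additive constant, the interaction density in (2.2) therefore gives, on the circle,

$$
V=\int_0^Ldx\,\Big(\frac{\varepsilon^2}4:\!\Phi^4\!:-\frac M2:\!\Phi^2\!:\Big),\qquad M=m^2+1-3\varepsilon^2\delta_L, \tag{A.2}
$$

now normal ordered with respect to the vacuum of the circle.

Write the time evolution of the operator in (2.3) as the strong limit of Trotter products, on the line and on the circle. Free steps spread the localization region at unit speed, and interaction steps do not spread it [14]. For $t\le2\tau$ we may therefore insert, in both systems, the same spatial cutoff in the interaction, equal to one on $[-4\tau,4\tau]$ and supported in $[-5\tau,5\tau]$.

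Each Trotter approximant is then a finite product of a freely evolved Weyl operator and freely evolved exponentials of the interaction. All factors are localized in $[-7\tau,7\tau]\subset I$, where the two free evolutions agree. Each exponential is a strong limit of bounded functions of finitely many mollified fields, and hence of trigonometric polynomials in them bounded by one. The same approximants serve in both systems, and both states are given on $I$ by density matrices.

Thus (A.1) passes to the limit. The functional (2.3) changes by at most $C\varepsilon$ when the line is replaced by the circle with Hamiltonian $\hat H=\hat H_0+V$.

## Appendix B

Here we introduce the momentum cutoff and complete the proof of (2.5). We represent Fock space as $L^2$ of the vacuum Gaussian measure, with norms $\|\cdot\|_q$, and use four standard facts [17].

1. A polynomial $R$ of degree at most four satisfies $\|R\|_q\le q^2\|R\|_2$ for $q\ge2$.
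2. The operator $e^{-\theta\hat H_0}$ is a contraction from $L^a$ to $L^b$ if $e^{-2m\theta}\le(a-1)/(b-1)$.
3. The operators $\hat H$ and $\hat H_K$ are essentially self-adjoint on $C^\infty(\hat H_0)$.
4. The Feynman–Kac formula holds: $\langle\psi',e^{-\theta\hat H}\psi\rangle=\mathbb E\big[\bar\psi'(\Phi_0)\psi(\Phi_\theta)\exp\big(-\int_0^\theta V(\Phi_s)ds\big)\big]$, where $\Phi_s$ is the stationary process generated by $\hat H_0$.

Let $V_\Lambda$ be (A.2) with $\Phi$ replaced by $P_\Lambda\Phi$, and let $\Gamma,\Gamma_\Lambda$ be the corresponding vacuum covariances. Then $\hat H_0+V_K$ equals (2.4) up to a constant, with $\nu=3(\Gamma_K(0)-\delta_L)$. Since $\Gamma_\Lambda(0)\le C\ln\Lambda$ for $\Lambda\ge2$, we have $|\nu|\le C\tau$.

The degree-$n$ part of $V-V_\Lambda$ has squared norm at most $CL\int dx\,(\Gamma^n-\Gamma_\Lambda^n)$. Also $\|\Gamma-\Gamma_\Lambda\|_{L^2}\le C\Lambda^{-1/2}$, and both covariances are bounded in $L^2$ and $L^6$ by the Hausdorff–Young inequality. Hence

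$$
\|V-V_\Lambda\|_2\le CL^{1/2}\Lambda^{-1/4}. \tag{B.1}
$$

We next follow Nelson's stability argument, keeping track of $\varepsilon$ and $L$. Completing the square gives $V_\Lambda\ge-CL(\varepsilon^{-2}+\varepsilon^2\ln^2\Lambda)$. Take $\Lambda=L^2e^j$ with $j\ge1$. By (B.1) and fact 1, $|V-V_\Lambda|>1$ with probability at most $C\exp(-ce^{j/8})$. Since $L\varepsilon^2\le1$,

$$
{\rm Prob}\big(V<-C(L\varepsilon^{-2}+j^2)\big)\le C\exp(-ce^{j/8}).
$$

Summing over $j$, we find for $\theta=2/m$ that $\|e^{-\theta V}\|_8\le\exp(CL\varepsilon^{-2})$.

In fact 4 apply Hölder's inequality with exponents $8/7$ and $8$. Bound the exponential factor by Jensen's inequality, and the other factor by fact 2 with $a=7/4$, $b=7$. This gives

$$
\|e^{-\theta\hat H}\psi\|_4\le\|e^{-\theta V}\|_8\,\|\psi\|_2\le\exp(CL\varepsilon^{-2})\|\psi\|_2 . \tag{B.2}
$$

Let $\hat Q$ be the spectral projection on $|\hat H|\le L/\varepsilon$, and let $\psi$ be a unit vector in its range. Apply (B.2) to $e^{\theta\hat H}\psi$. The result is $\|\psi\|_4\le e^q$ with $q=\varepsilon^{-3}$. For $R=V-V_K$, Hölder's inequality and interpolation between $L^2$ and $L^4$ now give

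$$
\|R\psi\|_2\le\|R\|_q\,\|\psi\|_4^{4/q}\le Cq^2L^{1/2}K^{-1/4}=C\varepsilon^2L^{1/2}. \tag{B.3}
$$

By fact 3, such a $\psi$ lies in the domain of $\hat H_0+V_K$, which acts on it as $\hat H-R$. The range of $\hat Q$ is invariant under $e^{-it\hat H}$. Duhamel's formula therefore shows that the two evolutions differ on this range by at most $Ct\varepsilon^2L^{1/2}\le C\varepsilon$.

Finally, the initial state $\hat\rho_0$ has $\langle\hat H_0^2\rangle\le CL^2$. It also has $\langle V^2\rangle\le CL^2$, as one sees by expanding in the smooth thermal displacement, whose pointwise variance is bounded. By Chebyshev's inequality, $(1-\hat Q)\hat\rho_0^{1/2}$ has Hilbert–Schmidt norm at most $C\varepsilon$. The two evolved density matrices thus differ by at most $C\varepsilon$ in trace norm. Together with Appendix A this proves (2.5).

## Appendix C

Here we prove the Proposition. Consider first a pure state $\psi\in L^2(X)$. Let $G$ be the vacuum wave function and $d=\dim X$. For $a=0,\dots,3$ put

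$$
A_a(x)=(2\pi)^{-d/2}\int_Xd\xi\;e^{-i\Pi(\xi)}\,G(\xi)\,\xi(x)^a\,\psi(\Phi+\xi).
$$

Then $h=|A_0|^2$. This is positive almost everywhere, because $A_0$ is a nonvanishing factor times a nonzero entire function. The Gaussian $G$ makes all the integrals below absolutely convergent.

The Hamiltonian $\hat H_0$ maps coherent states to coherent states, so it transports $h$ along its classical flow. Write $h$ as a double integral over $\xi$ and $\xi'$. In $\partial_th$ the potential inserts the factor

$$
-i\int dx\,\big[\mathcal V(\Phi+\xi)-\mathcal V(\Phi+\xi')\big]=-i\int dx\,(\xi-\xi')\sum_{a+b\le3}\frac{\mathcal V^{(a+b+1)}(\Phi)}{(a+b+1)!}\,\xi^a\xi'^b .
$$

The factor $-i(\xi-\xi')$ is produced by the $\Pi$-gradient of $e^{-i\Pi(\xi-\xi')}$. We obtain the exact continuity equation

$$
\partial_th+{\rm div}_\Phi(\Pi h)+{\rm div}_\Pi\big((\partial_x^2-m^2)\Phi\,h-P_Kj\big)=0, \tag{C.1}
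$$

with the real current

$$
j(x)=\sum_{a+b\le3}\frac{\mathcal V^{(a+b+1)}(\Phi(x))}{(a+b+1)!}\,A_a(x)\overline{A_b(x)} .
$$

The term $a=b=0$ is the classical one, $\mathcal V'(\Phi)h$. The other coefficients are bounded by $Cw(\Phi(x))$, where $w(z)=1+\varepsilon^2z^2$.

Let $\phi$ and $\xi$ be independent, with densities $|\psi|^2$ and $G^2$. The variance of $\xi(x)$ is $\Gamma_K(0)\le C\tau$. Plancherel's identity in $\Pi$ gives

$$
\int d\Phi\,d\Pi\;w(\Phi(x))\,|A_a(x)|^2=\mathbb E\big[w(\phi(x)-\xi(x))\,\xi(x)^{2a}\big]\le C\tau^a\big(1+\varepsilon^2\langle\hat\Phi_K^2(x)\rangle\big).
$$

By the Cauchy–Schwarz inequality,

$$
\int d\Phi\,d\Pi\;\|j-\mathcal V'(\Phi)h\|_{L^1}\le C\tau^{3/2}\Big(L+\varepsilon^2\int dx\,\langle\hat\Phi_K^2(x)\rangle\Big). \tag{C.2}
$$

Both (C.1) and (C.2) extend to mixed states by summation.

Energy conservation, $\hat H_0\ge0$ and $\mathcal V(z)\ge\varepsilon^2z^4/8-C\varepsilon^{-2}$ imply $\varepsilon^4\int dx\,\langle\hat\Phi_K^4\rangle\le CL$ at all times. The right side of (C.2) is therefore at most $CL\tau^{3/2}$. Since $\Phi$ has the law of $\phi-\xi$, we also have $\mathbb E\|U\|_{L^4}^4\le CL$. Moreover $\langle\hat H_0\rangle$ stays bounded, so the total current in (C.1) is integrable.

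We now use the superposition principle [18]. It states the following. Let a weakly continuous family of probability measures $h_t$ on a finite-dimensional space solve $\partial_th+{\rm div}(vh)=0$, with $\int dt\int|v|\,h_t<\infty$. Then there is a random absolutely continuous solution of $\dot z=v_t(z)$ whose law at each time is $h_t$.

Applied to (C.1), this gives $\dot\Phi=\Pi$ and the equation in (3.2), with

$$
r=(1-P_K)U^3+\varepsilon^2\nu U-\varepsilon P_K\big(j/h-\mathcal V'(\Phi)\big).
$$

The Hölder and Hausdorff–Young inequalities give $\|(1-P_K)U^3\|_*\le CK^{-1/4}\|U\|_{L^4}^3$. For any function $k$ we have $\|P_Kk\|_*\le C\tau\|k\|_{L^1}$. The three terms of $r$ thus have expected norms at most $C\varepsilon^8L$, $C\varepsilon^2\tau^2L$ and $C\varepsilon\tau^{5/2}L$. This proves (3.2).

## Appendix D

Here we collect the classical estimates. They refer to the cone $0\le t\le2\tau$, $|x|\le4\tau-t$. Put $\Box=\partial_t^2-\partial_x^2$, and let

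$$
(\mathcal Sk)(t,x)=\frac12\int_0^tds\int_{|y-x|\le t-s}dy\;k(s,y)
$$

be the retarded solution of $\Box w=k$. D'Alembert's formula also gives

$$
|\partial_tw|,\ |\partial_xw|\le\sup|\partial_xw(0)|+\sup|\partial_tw(0)|+\int_0^tds\,\sup|\Box w(s)| . \tag{D.1}
$$

**Gaussian bound.** Let a centered smooth Gaussian field on an interval or rectangle with sides at most $R$, where $R\ge2$, have variance at most $\sigma^2$ and gradient variance at most $R^2\sigma^2$. Then its modulus is everywhere at most $C\sigma\sqrt{\ln R}$, except with probability $1/R$. This follows from Dudley's entropy bound and the Borell–TIS inequality [19].

**Stability lemma.** *Let $u,v$ be bounded on the cone for $t\le t_2$, and suppose that $w=u-v$ satisfies*

$$
w=e+\mathcal S\big[(u-u^3)-(v-v^3)\big],\qquad|e(t,x)|\le b(t),
$$

*with $b$ continuous and nondecreasing. Suppose that one of $u,v$ is bounded by $1/4$ for $t\le t_0$ and by $N\ge1$ for $t_0\le t\le t_2$. Put*

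$$
B=\Big(b(t_2)+\int_0^{t_0}ds\,e^{t_0-s}b(s)\Big)e^{3N(t_2-t_0)} .
$$

*If $B<1/4$, then $|w|\le B$ for $t\le t_2$.*

*Proof.* Let $y(t)=\sup_x|w|$ and $A(t)=\sup_x|1-u^2-uv-v^2|$, and put $z(t)=\int_0^t(t-s)A(s)y(s)\,ds$. Then $y\le b+z$ and $\ddot z\le A(b+z)$.

As long as $b+z\le1/4$, we have $A\le1$ before $t_0$ and $A\le9N^2$ afterwards. Before $t_0$ this gives $z+\dot z\le\int_0^te^{t-s}b(s)\,ds$. After $t_0$, the function $Y=b(t_2)+z+\dot z/3N$ obeys $\dot Y\le3NY$. Hence $b+z\le B<1/4$, and by continuity this persists up to $t_2$. $\square$

**Bound on the classical field.** Suppose that the data in (5.1) and their first derivatives are at most $C\varepsilon\sqrt\tau$ on $[-4\tau,4\tau]$. Put $t_0=\tau-\ln\tau$ and $t_f=\tau+\tau^{2/3}$. The lemma with $v=0$, followed by (D.1), gives

$$
|u|,\ |\partial_tu|,\ |\partial_xu|\le C\varepsilon\sqrt\tau\,e^t\le C\tau^{-1/2}\qquad\text{for }t\le t_0 . \tag{D.2}
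$$

The energy density $\frac12(\partial_tu)^2+\frac12(\partial_xu)^2+\frac14(u^2-1)^2$ is thus at most one at time $t_0$. At a later time, any unit interval in the cone contains energy $\mathcal E\le1+2(t-t_0)$.

Somewhere in this interval $(u^2-1)^2\le4\mathcal E$. The variation of $u^3/3-u$ across it is at most $\int|\partial_xu|\,|u^2-1|\le\sqrt2\,\mathcal E$. Hence $|u|^3\le C(1+\mathcal E)$, and

$$
|u|\le C\tau^{2/9}\qquad\text{for }t\le t_f . \tag{D.3}
$$

## Appendix E

Here we prove Theorem 1. We take $\eta=\min(\delta/2,1/10)$.

For $t\le t_1$, Eqs. (2.5), (4.1), (4.2) and (D.2) show that both terms on the left of (5.2) equal one within the stated error. We therefore assume $t\ge t_1$.

We first put $u$ and the Husimi path on one probability space. Write the fields of (2.1) as $S_\Phi^{1/2}(-i\partial_x)$ and $S_\Pi^{1/2}(-i\partial_x)$ applied to two independent white noises. Restrict these noises to $[-L/2,L/2]$, extend them periodically, and apply the same multipliers and $P_K$. This produces a sample of the initial Wigner function of the finite system.

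Evolve the sample by (4.1) to time $t_1$, and add an independent sample of the vacuum Wigner function. The result has the Husimi law of $\hat\rho^{\rm lin}_{t_1}$. By (4.2), this law is within $CL\tau^6\varepsilon^{2/5}$ of $h_{t_1}$ in total variation. We can therefore couple the path of the Proposition on $[t_1,t_f]$ so that it starts at this point, except with that probability.

Let $\ell_L$ be $\varepsilon$ times the linear evolution of the periodic sample filtered by $\chi$. Let $J$ be the solution of $\Box J=0$ whose data at $t_1$ are $\varepsilon$ times the remainder of the starting point. This remainder consists of the vacuum sample and of the evolved modes weighted by $1-\chi$, all of which have $|p|\ge1$.

By the bounds below (4.1), the spectral density of $J$ is at most $C\varepsilon^2\tau^2/E(p)$, so its variance is at most $C\varepsilon^2\tau^3$. The convolution kernels of $\chi S_\Phi^{1/2}$ and $\chi S_\Pi^{1/2}$ are Schwartz functions. On $[-4\tau,4\tau]$, the differences between the data of $\ell_L$ and $u$, and their derivatives, therefore have variance $O(L^{-N})$ for every $N$.

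Apply the Gaussian bound with $R=CK$. Outside an event of probability $CL\tau^6\varepsilon^{2/5}$, all of the following hold:

- The Husimi path starts at the point just constructed.
- The data of $u$ obey the hypothesis of (D.2).
- The data of $\ell_L$ and $u$ differ by at most $\varepsilon^2$ on $[-4\tau,4\tau]$. Hence $|\ell_L|\le C\varepsilon\sqrt\tau e^t$ on the cone.
- $|J|\le C\varepsilon\tau^2$ on the cone for $t\ge t_1$.

Define $v=\ell_L$ for $t<t_1$ and $v=U$ for $t\ge t_1$, and put

$$
\Theta=1+\varepsilon^{-1}\int_{t_1}^{t_f}dt\,\|r(t)\|_*,\qquad\mathbb E\,\Theta\le CL\tau^{7/2}.
$$

Then $u-v$ satisfies the equation of the stability lemma, where $e$ has four contributions:

1. The difference of the initial data gives at most $\varepsilon^2(1+t)$.
2. The term $\mathcal S\ell_L^3$, with source restricted to $t<t_1$, is at most $C\tau^{5/2}\varepsilon^3e^{3\min(t,t_1)}$.
3. The wave $J$ gives at most $C\varepsilon\tau^2$, for $t\ge t_1$ only.
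4. The term $\mathcal Sr$ is at most $(1+2\tau)\varepsilon\Theta$, for $t\ge t_1$ only. Here we use $|\sin(pt)/p|\le(1+t)/(1+|p|)$.

Since $e^{t_1}=\varepsilon^{-2/5}$, their sum is at most $b(t)=C\tau^3\Theta\,\varepsilon e^{t-t_1}$.

Apply the lemma with $t_0=\tau-\ln\tau$, $t_2=t_f$ and $N=C\tau^{2/9}$, as (D.2) and (D.3) allow. Since $N(t_f-t_0)\le C\tau^{8/9}$, we get

$$
|u-U|\le\Delta\equiv\Theta\,\varepsilon^{2/5}\exp(C\tau^{8/9})\qquad\text{on the cone for }t_1\le t\le t_f,
$$

provided $\Delta<1/4$.

For the momentum, test the difference of (3.2) and (5.1) against $g$ and integrate from $t_1$. Using $|r(g)|\le\|r\|_*(\|g\|_{L^1}+\|g'\|_{L^1})$, we find

$$
|(\partial_tu-\partial_tU)(t)(g)|\le|\partial_tu(t_1)(g)|+|\partial_tU(t_1)(g)|+C\tau^2\Delta\|g\|_{H^2}.
$$

On the event above, the first two terms have expectation at most $C\tau\varepsilon^{3/5}\|g\|_{H^1}$, by (D.2) and (4.1).

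If instead $\Delta\ge1/4$, two unimodular numbers differ by at most $2\le8\Delta$. Taking expectations, the characteristic functionals of $u$ and $U$ differ by at most

$$
CL\,\varepsilon^{2/5}\exp(C\tau^{8/9})\big(1+\|f\|_{L^2}+\|g\|_{H^2}\big).
$$

Now $L\le\varepsilon^{-\delta/2}$ and $\exp(C\tau^{8/9})=\varepsilon^{-o(1)}$. Combining this with (2.5) and (3.1) proves (5.2).

## Appendix F

Here we prove Theorem 2. Let $\ell$ solve $\Box\ell=\ell$ on the line with the data (5.1), and put $\sigma(t)=\varepsilon e^t(1+t)^{-1/4}$.

On the support of $\chi$, the coefficients in (4.1) are at most $Ce^{t-ctp^2}$. The corresponding coefficients of $\partial_t\ell-\ell$ are at most $C(p^2e^{t-ctp^2}+1)$. The three fields

$$
\ell/\sigma,\qquad\sqrt{1+t}\;\partial_x\ell/\sigma,\qquad(1+t)(\partial_t\ell-\ell)/\sigma \tag{F.1}
$$

therefore have bounded variances, and so do their gradients. By the Gaussian bound with $R=C\tau$, all three are at most $\ln\tau$ in modulus on the cone, with probability tending to one. We work on this event.

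Put $v=F(\ell)$. The identity $a^2F''+aF'=F-F^3$ gives

$$
\Box v-v+v^3=F''(\ell)\big[(\partial_t\ell)^2-\ell^2-(\partial_x\ell)^2\big].
$$

Since $|F''(a)|\le C|a|$, the right side is at most

$$
b(t)=C\,\frac{(\sigma(t)\ln\tau)^3}{1+t}.
$$

The initial data of $u-v$, and the space derivative of its initial value, are $O(b(0))$. As $\dot b/b\ge5/4$, the inhomogeneity $e$ of the stability lemma is $O(b(t))$, and $\int_0^te^{t-t'}b(t')\,dt'\le4b(t)$.

Define $t_0$ by $\sigma(t_0)\ln\tau=1/4$, and put $t_2=t_*+s$. Then $\sigma(t_2)=O(1)$ and $t_2-t_0\le C\ln\ln\tau$. We have $|v|\le1/4$ before $t_0$, and $|v|\le\sqrt2$ at all times. The lemma gives

$$
|u-v|\le Cb(t)\quad(t\le t_0),\qquad|u-v|\le(\ln\tau)^C/\tau\quad(t_0\le t\le t_2).
$$

Inserting these bounds in (D.1) yields $|\partial_t(u-v)|\le(\ln\tau)^C/\tau$ as well. Using (F.1), we conclude that at time $t_*+s$,

$$
u-F(\ell)\to0,\qquad\partial_tu-\ell F'(\ell)\to0
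$$

uniformly on the section of the cone. By (F.1) again, $\ell$ varies by $O(\ln\tau/\sqrt\tau)$ over the support of each translated $f_j$ and $g_j$.

It remains to find the law of $\ell$. Its equal-time covariance is

$$
\varepsilon^2\int\frac{dp}{2\pi}\,e^{ipx}\chi^2(p)S_\Phi(p)\Big(\cosh^2\gamma t+E^2(p)\frac{\sinh^2\gamma t}{\gamma^2}\Big).
$$

Substitute $p=k/\sqrt t$ and $x=\sqrt\tau y$, and use $\gamma=1-p^2/2+O(p^4)$. By dominated convergence, at $t=t_*+s$ this equals

$$
\kappa\,\varepsilon^2e^{2t}\,t^{-1/2}\big(e^{-y^2/4}+o(1)\big)\;\longrightarrow\;e^{2s}e^{-y^2/4}.
$$

The Gaussian vector $\big(\ell(t_*+s,\sqrt\tau y_j)\big)_j$ thus converges in law to $\big(e^sZ(y_j)\big)_j$. The functions $F(a)$ and $aF'(a)$ are bounded and Lipschitz, so the classical characteristic functional converges to the right side of (6.2).

For small $\varepsilon$, the test functions $f,g$ are supported in $[-\tau,\tau]$ and have bounded norms, and $t_*+s\le\tau+\tau^{2/3}$. Theorem 1 therefore gives the same limit for the quantum field.
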